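\documentclass[twoside,12pt]{article}
\usepackage{latexsym,amsmath,amssymb}

\def\demo{\noindent{\bf Proof. }}
\def\QED{\hfill$\square$\medskip}
\def\m{{\mathfrak m}}
\def\p{{\mathfrak p}}
\def\q{{\mathfrak q}}
\def\N{{\mathfrak N}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\depth}{depth}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title{\bf A Short Proof of the Generalized Sally Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $(R,\m)$ be a Cohen--Macaulay local ring of dimension $d>0$ with infinite
residue field, and let $I$ be an $\m$-primary ideal. The powers of $I$ are
recorded by the {\it extended Rees algebra} $R[It,t^{-1}]$ and by its quotient
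modulo $t^{-1}$, the {\it associated graded ring}
$\gr_I(R)=\bigoplus_{k\geq 0}I^k/I^{k+1}$. The latter carries the Hilbert
function of $I$, but it need not inherit any of the depth of $R$. To bound its
depth from below one compares $I$ with a {\it minimal reduction}, that is,
with an ideal $J\subseteq I$ generated by $d$ elements such that
$I^{k+1}=JI^k$ for some $k$. The smallest such $k$ is the {\it reduction
number} $r_J(I)$.

J. Sally \cite{S} asked whether $\gr_\m(R)$ has depth at least $d-1$ as soon as
$\m^2/J\m$ has length one. Affirmative answers were found by M.E. Rossi and
G. Valla \cite{RV} and by H.-J. Wang \cite{W}, and S. Huckaba \cite{H} extended
them to a class of $\m$-primary ideals. The general statement below, in which
$\lambda$ denotes length, is due to A. Corso, C. Polini and M. Vaz Pinto
\cite[Theorem 3.10]{CPV}; see also the independent work of J. Elias \cite{E}
and Rossi \cite{R1}. The purpose of this note is to give it a short proof.

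\medskip

\noindent{\bf Theorem~\ref{main}}
{\it Let $R$, $I$ and $J$ be as above. Suppose that, for some $n\geq 0$,
\begin{itemize}
\item[$(a)$] $J\cap I^k=JI^{k-1}$ for $1\leq k\leq n$;
\item[$(b)$] $\lambda(I^{n+1}/JI^n)\leq 1$.
\end{itemize}
Then $\depth \gr_I(R)\geq d-1$.}

\medskip

The proof in \cite{CPV} follows the method of \cite{RV}, and so do the
simplest versions we know of, \cite{R2} and \cite[Chapter 4]{RV2}. One first
passes to dimension two by superficial elements and Sally's machine. One then
computes the Hilbert coefficient $e_1$ both from the powers of $I$ and from
their Ratliff--Rush closures. Finally, a determinant trick turns the
comparison into a bound on $r_J(I)$.

None of these steps is needed here. We filter $R[It,t^{-1}]$ by the degrees of
its generators over $R[Jt,t^{-1}]$. By $(a)$ and the Valabrega--Valla
criterion, the $n$th term of the filtration is a Cohen--Macaulay module. By
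$(b)$, every later factor is a cyclic module over a polynomial ring in $d$
variables. The new point is Lemma~\ref{gauss}, which shows that these factors
are free, using only unique factorization and Nakayama's lemma. The theorem
then follows from the depth lemma.

The objects involved are not new. The factors of our filtration are those of
Vaz Pinto's filtration \cite{Vaz} of the Sally module of W.V. Vasconcelos
\cite{Vas}. Unique factorization was applied to these factors, for a different
depth estimate, by Polini \cite{P} and by G. Colom\'e-Nin and Elias \cite{CE}.
Closest in spirit is a recent paper of S. Kumashiro \cite{K}. By means of a
coefficient field he regards the Sally module as a torsion-free module over a
polynomial ring, and he uses the Cayley--Hamilton theorem to extend the bound
on $r_J(I)$ from \cite{R2} to all dimensions in equicharacteristic zero. That
paper does not treat Theorem~\ref{main}. Our argument requires no coefficient
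field and no restriction on the characteristic.

Section 2 sets up the filtration and Section 3 proves the theorem. Section 4,
on which the proof does not depend, recovers the Hilbert series and the
Cohen--Macaulay criterion of \cite[Theorem 3.3]{CPV}, and ends with an example.

\medskip

For standard facts on depth and associated primes we refer to \cite{BH}.

\section{On a filtration of the extended Rees algebra}

Write $J=(x_1,\ldots,x_d)$; the $x_i$ form a regular sequence. Put $u=t^{-1}$
and
\[
A=R[Jt,u]\ \subseteq\ B=R[It,u],\qquad \p=(\m,u)A,\qquad P=A/\p .
\]
As $J$ is a reduction of $I$, the ring $B$ is a finite $A$-module. We have
$B/uB=\gr_I(R)$ and $A/uA=\gr_J(R)=(R/J)[T_1,\ldots,T_d]$, where the variable
$T_i$ is the class of $x_it$ (see \cite[Theorem 1.1.8]{BH}). Hence
\[
P=(R/\m)[T_1,\ldots,T_d].
\]

For $j\geq 0$, let $M_j$ be the $A$-submodule of $B$ generated by the
homogeneous elements of degree at most $j$. Explicitly, with $I^k=R$ for
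$k\leq 0$,
\[
M_j=\bigoplus_{k\leq j}I^kt^k\ \oplus\ \bigoplus_{k>j}J^{k-j}I^jt^k .
\]
Thus $A=M_0\subseteq M_1\subseteq\cdots$, we have $(It)M_j\subseteq M_{j+1}$,
and $M_j=B$ for $j\geq r_J(I)$. The factor $M_{j+1}/M_j$ vanishes in degrees at
most $j$ and is generated by its component of degree $j+1$, which is
$I^{j+1}/JI^j$. In particular $u$ annihilates it, and
\begin{equation}\label{cyclic}
\lambda(I^{j+1}/JI^j)=1\ \Longrightarrow\
M_{j+1}/M_j\ \mbox{ is a nonzero cyclic $P$-module.}
\end{equation}

Our first lemma shows that condition $(b)$ persists in higher degrees. Its
conclusion is part of \cite[Lemma 3.8]{CPV}.

\begin{Lemma}\label{growth}
If $\lambda(I^{j+1}/JI^j)\leq 1$, then $\lambda(I^{j+2}/JI^{j+1})\leq 1$.
\end{Lemma}
\demo
The products $ab$ with $a\in I$ and $b\in I^j$ generate $I^{j+1}$, so
$I^{j+1}=JI^j+(ab)$ for one of them. Then
$I^{j+2}=JI^{j+1}+a(bI)\subseteq JI^{j+1}+aI^{j+1}$. Hence multiplication by
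$a$ maps $I^{j+1}/JI^j$ onto $I^{j+2}/JI^{j+1}$. \QED

Call an $A$-module {\it torsion-free} if every $f\in A$ whose image in $P$ is
irreducible is a nonzerodivisor on it. For a $P$-module this is the usual
notion, since a nonzero element of $P$ is a unit times a product of
irreducible elements.

Condition $(a)$ enters through the Valabrega--Valla criterion \cite{VV}, in the
following form (see \cite[Section 1.1]{RV2}).
\begin{quote}
{\it Let $R=F_0\supseteq F_1\supseteq\cdots$ be ideals such that
$JF_k\subseteq F_{k+1}$ for all $k$, with equality for $k\gg 0$. If
$J\cap F_k=JF_{k-1}$ for all $k\geq 1$, then $T_1,\ldots,T_d$ is a regular
sequence on the $\gr_J(R)$-module $\bigoplus_{k\geq 0}F_k/F_{k+1}$.}
\end{quote}
For $n=1$ and $n=2$, the second assertion of the next lemma goes back to
\cite[Proposition 2.2]{Vas} and \cite[Proposition 2.2]{OR}.

\begin{Lemma}\label{start}
If $J\cap I^k=JI^{k-1}$ for $1\leq k\leq n$, then $u,x_1t,\ldots,x_dt$ is an
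$M_n$-regular sequence and $B/M_n$ is torsion-free.
\end{Lemma}
\demo
Write $M_n=\bigoplus_k F_kt^k$. The equality $J\cap F_k=JF_{k-1}$ is the
hypothesis when $1\leq k\leq n$, and for $k>n$ it holds because
$F_k=JF_{k-1}$. So $T_1,\ldots,T_d$ is a regular sequence on
$H=M_n/uM_n=\bigoplus_{k\geq 0}F_k/F_{k+1}$. This gives the first assertion,
as $u$ is a nonzerodivisor on $B$. It also shows that $H$ is a graded
Cohen--Macaulay module of dimension $d$ over $(R/J)[T_1,\ldots,T_d]$. Hence
$\p$ is the only associated prime of the $A$-module $H$.

Every element of $B/M_n$ is killed by a power of $u$. Therefore an associated
prime of $B/M_n$ contains $u$, and so it is associated to $(M_n:_Bu)/M_n$.
Multiplication by $u$ embeds this module in $H$. Thus every element of
$A\setminus\p$ is a nonzerodivisor on $B/M_n$. \QED

\section{On the depth of the associated graded ring}

The following lemma is the heart of the proof. It rests on the observation
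that an $A$-submodule of $B$ which contains $1$ and is stable under
multiplication by $It$ must be all of $B$.

\begin{Lemma}\label{gauss}
Suppose that $B/M_j$ is torsion-free and that $\lambda(I^{j+1}/JI^j)=1$. Then
$M_{j+1}/M_j\cong P$, and $B/M_{j+1}$ is torsion-free.
\end{Lemma}
\demo
By (\ref{cyclic}), $M_{j+1}/M_j$ is a nonzero cyclic $P$-module. It is
torsion-free, being a submodule of $B/M_j$, so we may identify it with $P$.

Let $f\in A$ have irreducible image in $P$. Since $P$ is factorial, the ideal
$\q=\p+fA$ is prime. Let $c\in B$ satisfy $fc\in M_{j+1}$. We must show that
$c\in M_{j+1}$.

We claim that the class of $fc$ in $M_{j+1}/M_j=P$ is divisible by $f$. If it
is not, then it is a unit of $P_\q$, and therefore
\[
(M_{j+1})_\q\ \subseteq\ (M_j+fB)_\q .
\]
Since $(It)M_j\subseteq M_{j+1}$, the right-hand side is stable under
multiplication by $It$. It contains $1$, so it equals $B_\q=A_\q[It]$.
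Nakayama's lemma now gives $(M_j)_\q=B_\q$. This is impossible, because
$(M_{j+1}/M_j)_\q=P_\q\neq 0$.

By the claim there is $c'\in M_{j+1}$ with $f(c-c')\in M_j$. As $B/M_j$ is
torsion-free, $c-c'\in M_j$. Hence $c\in M_{j+1}$. \QED

\begin{Theorem}\label{main}
Let $I$ be an $\m$-primary ideal in a Cohen--Macaulay local ring $(R,\m)$ of
dimension $d>0$ with infinite residue field, and let $J$ be a minimal
reduction of $I$. Suppose that, for some $n\geq 0$,
\begin{itemize}
\item[$(a)$] $J\cap I^k=JI^{k-1}$ for $1\leq k\leq n$;
\item[$(b)$] $\lambda(I^{n+1}/JI^n)\leq 1$.
\end{itemize}
Then $\depth \gr_I(R)\geq d-1$.
\end{Theorem}
\demo
Put $r=\max\{n,r_J(I)\}$. By Lemma~\ref{growth}, $\lambda(I^{j+1}/JI^j)=1$ for
$n\leq j<r$. By Lemma~\ref{start}, $B/M_n$ is torsion-free. Applying
Lemma~\ref{gauss} to $j=n,\ldots,r-1$ in turn, we find that every factor of
the chain
\[
M_n\subseteq M_{n+1}\subseteq\cdots\subseteq M_r=B
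\]
is isomorphic to $P$.

Take depths at the maximal ideal $\N=(\m,u,Jt)A$. We have $\depth P=d$, and
$\depth M_n\geq d+1$ by Lemma~\ref{start}. So $\depth B\geq d$ by the depth
lemma. Since $u\in\N$ is a nonzerodivisor on $B$, the module
$B/uB=\gr_I(R)$ has depth at least $d-1$. As $\N$ maps into the maximal
homogeneous ideal of $\gr_I(R)$, the theorem follows. \QED

Condition $(a)$ is automatic for $n=1$. This gives \cite[Corollary 3.11]{CPV},
whose case $I=\m$ answers Sally's question.

\begin{Corollary}
If $\lambda(I^2/JI)\leq 1$, then $\depth\gr_I(R)\geq d-1$.
\end{Corollary}

\section{Complements and an example}

\subsection{The Hilbert series}

The chain found above also yields the known form of the Hilbert series
(compare \cite{RV,Vaz}).

\begin{Proposition}
Assume $(a)$ and $(b)$. Put $r=\max\{n,r_J(I)\}$ and
$\ell_k=\lambda((I^k+J)/J)$. Then
\[
\sum_{k\geq 0}\lambda(I^k/I^{k+1})z^k=
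\frac{\sum_{k=0}^{n-1}(\ell_k-\ell_{k+1})z^k+(\ell_n-1)z^n+z^r}{(1-z)^d}.
\]
\end{Proposition}
\demo
Keep the notation of the proof of Lemma~\ref{start}. The component of degree
$k$ of $H/(T_1,\ldots,T_d)H$ is $(F_k+J)/(F_{k+1}+J)$. So the Hilbert series
of $H$, written over $(1-z)^d$, has numerator
$\sum_{k<n}(\ell_k-\ell_{k+1})z^k+\ell_nz^n$. By the proof of
Theorem~\ref{main}, that of $B/M_n=\bigoplus_k I^k/F_k$ has numerator
$\sum_{j=n+1}^rz^j$. Now
\[
\lambda(I^k/I^{k+1})=\lambda(F_k/F_{k+1})+\lambda(I^k/F_k)
-\lambda(I^{k+1}/F_{k+1}),
\]
and $(1-z^{-1})\sum_{j=n+1}^rz^j=z^r-z^n$. \QED

\subsection{The Cohen--Macaulay case}

The element $a$ from the proof of Lemma~\ref{growth} gives a quick proof of
\cite[Theorem 3.3]{CPV}, which was obtained there by means of a multilinear
form.

\begin{Proposition}
Assume $(a)$ and $\lambda(I^{n+1}/JI^n)=1$. If the $R/\m$-vector space
$V=(I+(J:I^n))/(J:I^n)$ has dimension at least two, then $\gr_I(R)$ is
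Cohen--Macaulay.
\end{Proposition}
\demo
Since $V\neq 0$ we have $I^{n+1}\not\subseteq J$, which forces
$J\cap I^{n+1}=JI^n$. By the Valabrega--Valla criterion it remains to show
that $I^{n+2}=JI^{n+1}$. Suppose not, and write $I^{n+1}=JI^n+(ab)$ as in
Lemma~\ref{growth}. Multiplication by $a$ is then an isomorphism from
$I^{n+1}/JI^n$ to $I^{n+2}/JI^{n+1}$. Given $c\in I$, choose $\gamma\in R$ such
that $c'=c-\gamma a$ satisfies $c'b\in JI^n$. Then
\[
a\,c'I^n\subseteq c'I^{n+1}=c'JI^n+(ac'b)\subseteq JI^{n+1},
\]
so $c'I^n\subseteq JI^n\subseteq J$. Thus the class of $a$ spans $V$, a
contradiction. \QED

\subsection{The role of the hypotheses}

A classical example shows where the argument stops.

\begin{Example}{\rm
In a power series ring $R$ in $x,y$ over a field, let
$I=(x^4,x^3y,xy^3,y^4)$ and $J=(x^4,y^4)$. Then $I^2=\m^8$ and $I^3=JI^2$. The
class of $x^2y^2$ in $R/I$ is a nonzero socle element of $\gr_I(R)$, so
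$\depth\gr_I(R)=0=d-2$.

For $n=2$ condition $(b)$ holds, so $(a)$ cannot be omitted. For $n=1$
condition $(a)$ holds and $I^2/JI$ has length two, with basis
$x^6y^2,\,x^2y^6$. So the bound in $(b)$ cannot be raised. Here the $P$-module
$M_2/M_1$ is torsion-free but not cyclic, and the relation
$y^4\cdot x^6y^2=x^4\cdot x^2y^6$ shows that it is not free.}
\end{Example}

\end{document}
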